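\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{The optimal stability of high order barycentric interpolation\\ at equally spaced points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to absolute constant factors and for all $n$ and $d$, the smallest Lebesgue constant of a barycentric rational interpolant which has $n+1$ equally spaced nodes and reproduces the polynomials of degree $d$. This order is attained by explicit weights, which lead to no real poles and replace the factor $2^d$ of the Floater--Hormann interpolants by $e^{O(d^2/n)}$. We also obtain interpolants with Lebesgue constant $\frac{2}{\pi}\log n+O(1)$ which converge root exponentially for analytic functions and, for every $s$, at the rate $n^{-s}\log n$ for functions with $s$ continuous derivatives.
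\end{abstract}

\section{Introduction}

In 1988, Jean-Paul Berrut \cite{Berrut} observed that the troubles of interpolation at the equally spaced nodes $t_j=-1+2j/n$ can be reduced by changing the weights in the {\it barycentric formula}
\begin{equation}\label{bary}
b(t;f):=\sum_{j=0}^n\frac{w_jf(t_j)}{t-t_j}\Bigg/\sum_{j=0}^n\frac{w_j}{t-t_j}.
\end{equation}
Any nonzero real weights yield a rational interpolant which depends linearly on the data and costs $O(n)$ operations per evaluation. Its sensitivity to errors in the data is measured by the {\it Lebesgue constant}
\begin{equation}\label{leb}
\Lambda(w):=\sup_{-1\le t\le 1}\ \sum_{j=0}^n\left|\frac{w_j}{t-t_j}\right|\Bigg/\left|\sum_{j=0}^n\frac{w_j}{t-t_j}\right|,
\end{equation}
which is infinite if the denominator vanishes in $[-1,1]$. We say that $w$ is {\it exact for degree $d$} if $b(\cdot\,;p)=p$ for all polynomials $p$ of degree at most $d$. The weights $(-1)^j\binom nj$ are exact for degree $n$, but their Lebesgue constant is asymptotic to $2^{n+1}/(e\,n\log n)$ \cite{Schonhage}. Berrut's weights $(-1)^j$ have a Lebesgue constant of order $\log n$, but they converge slowly.

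In 2007, Floater and Hormann \cite{FH} connected these extremes by weights which are exact for any prescribed degree $d$ and lead to no real poles. Their interpolants became a standard tool for equally spaced data (see \cite{BK}). However, Bos, De Marchi, Hormann and Klein \cite{BDHK} proved that their Lebesgue constants grow like $2^d\log n$, up to powers of $d$. Therefore, only small values of $d$ are safe, and in the analysis of analytic functions by G\"uttel and Klein \cite{GK} the accuracy gained by increasing $d$ must be balanced against this growth.

Whether the factor $2^d$ can be avoided has remained open. Klein \cite{Klein} tried to remove it by extrapolating the data, but Camargo and Mascarenhas \cite{CM} proved that the resulting operators can also have exponentially large norms. Mason \cite{Mason} added interpolants of lower degree near the endpoints, and his experiments indicate Lebesgue constants similar to those of the Floater--Hormann interpolant with the same degree of exactness. The generalization in \cite{TVB} addresses the dependence on $n$. All three modifications abandon the form \eqref{bary}. Within this form, Berrut and Mittelmann \cite{BM} minimized \eqref{leb} numerically, Zhao and Xiang \cite{ZX} estimated it by potential theory, and Mascarenhas \cite{M17} singled out the choice of better weights as a more important question than the finer properties of Berrut's interpolant.

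In this article, we find the order of magnitude of the best possible constant,
\[
\Lambda_{n,d}:=\inf\{\Lambda(w)\ :\ w\in(\mathbb R\setminus\{0\})^{n+1}\text{ is exact for degree }d\}.
\]
We show that, uniformly for $n\ge2$ and $1\le d\le n$,
\begin{equation}\label{answer}
\Lambda_{n,d}\asymp\log n+E_{n,d},\qquad\text{where}\qquad
E_{n,d}:=\frac{2^n}{(d+\sqrt n)\,\binom{n}{\lfloor (n-d)/2\rfloor}\,\log(2+d^2/n)}.
\end{equation}
The number $E_{n,d}$ is bounded when $d=O(\sqrt n)$. In this range, where the Floater--Hormann constants can be as large as $2^{\sqrt n}$, we prove that $\Lambda_{n,d}=\frac2\pi\log n+O(1)$. This is the behavior of polynomial interpolation at the Chebyshev points.

Some growth in $d^2/n$ is to be expected. By the work of Coppersmith and Rivlin \cite{CR}, any linear method which is exact for degree $d$ has norm at least $c\,e^{cd^2/n}$, and Platte, Trefethen and Kuijlaars \cite{PTK} turned this into a barrier for the stable approximation of analytic functions. It is known that root exponential rates can be obtained by least squares or by discarding most of the nodes (see \cite{BX}). Our point is that the barrier is reached by the interpolant \eqref{bary} itself, at the price of changing one vector of weights.

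Section \ref{secUpper} presents the new weights and their properties. Section \ref{secLower} shows that they are optimal and discusses the consequences, and section \ref{secEnd} lists the questions that we leave open. The main text explains the ideas and states the theorems, and the proofs are in the appendix.

\section{The stability of the Krawtchouk weights}\label{secUpper}

The Krawtchouk polynomials $K_k^\nu$, of degree $k$, are defined by
\begin{equation}\label{gen}
\sum_{k\ge0}K_k^\nu(x)z^k=(1-z)^x(1+z)^{\nu-x}.
\end{equation}
For $0\le m\le (n-1)/2$, we define the {\it Krawtchouk weights} as
\begin{equation}\label{weights}
w_j^{(m)}:=(-1)^j\left(\binom{n-1}{j}K_m^{n-1}(j)^2+\binom{n-1}{j-1}K_m^{n-1}(j-1)^2\right),\qquad 0\le j\le n,
\end{equation}
with $\binom{n-1}{-1}=\binom{n-1}{n}=0$. They can be obtained with $O(n)$ arithmetic operations from the recurrence \eqref{diffeq} below, and they are exact for degree $n-2m$. The case $m=0$ is polynomial interpolation. Table \ref{tab} shows a small example.

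\begin{table}[ht]
\centering
\caption{Absolute values of the weights for $n=6$, without common factors.}\label{tab}
\begin{tabular}{c|c|c}
\hline\hline
Degree $d$ & Floater--Hormann & Krawtchouk, $m=(n-d)/2$\\
\hline
2 & 1, 3, 4, 4, 4, 3, 1 & 5, 6, 3, 4, 3, 6, 5\\
4 & 1, 5, 11, 14, 11, 5, 1 & 5, 14, 11, 4, 11, 14, 5\\
6 & 1, 6, 15, 20, 15, 6, 1 & 1, 6, 15, 20, 15, 6, 1
\end{tabular}
\end{table}

The quotient in \eqref{leb} tends to be large where the weights are much smaller than those in the rest of the interval. The Floater--Hormann weights drop by a factor of $2^d$ in the $d$ nodes next to each endpoint. The weights \eqref{weights} have a different shape. After normalization, each of their two terms is a probability distribution which oscillates about the arcsine density, and the shift by one node makes the oscillations almost cancel. As a result, the weights grow as we move from the center towards the endpoints, and they only drop in the last $O(d^2/n)$ nodes. When $d=O(\sqrt n)$ the loss is bounded.

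\subsection{Formal results regarding the Krawtchouk weights}

The first theorem covers all degrees, from $d=1$ to polynomial interpolation.

\begin{thm}\label{thmUpper}
Consider $n\ge2$, $1\le d\le n$ and $m=\lfloor(n-d)/2\rfloor$. The weights \eqref{weights} are nonzero and exact for degree $d$, the corresponding denominator in \eqref{bary} has no real zeros, and
\[
\Lambda(w^{(m)})\le\frac2\pi\log n+C\,E_{n,d}
\]
for an absolute constant $C$.
\end{thm}

Exactness for degree $\sqrt n$ is what we need for analytic functions. For $f\in C^s$, however, Jackson's theorem would only give the rate $n^{-s/2}\log n$. We recover the full order by averaging over $m$. Let us fix a function $\eta\in C^\infty(\mathbb R)$ which is positive in $(1,2)$ and zero elsewhere, and define
\begin{equation}\label{mixed}
W_j:=\sum_{0\le m\le(n-1)/2}\eta\!\left(\frac{n-1-2m}{\sqrt n}\right)\binom{n-1}{m}^{-1}w_j^{(m)}.
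\end{equation}

\begin{thm}\label{thmSmooth}
For $n\ge9$, the weights \eqref{mixed} are nonzero and exact for degree $\lceil\sqrt n\,\rceil$, their denominator has no real zeros, and $\Lambda(W)\le\frac2\pi\log n+C$. If $f$ is analytic and $|f|\le M$ inside the ellipse with foci $\pm1$ and sum of semiaxes $\kappa>1$, then
\begin{equation}\label{analytic}
\|f-b(\cdot\,;f)\|_\infty\le\frac{CM}{\kappa-1}\,\kappa^{-\sqrt n}\log n.
\end{equation}
Here $C$ is an absolute constant. Moreover, for every integer $s\ge1$ there are $C_s$ and $n_s$, depending only on $s$ and $\eta$, such that for $n\ge n_s$ and $f\in C^s[-1,1]$
\begin{equation}\label{algebraic}
\|f-b(\cdot\,;f)\|_\infty\le C_s\,n^{-s}\log n\ \|f^{(s)}\|_\infty.
\end{equation}
\end{thm}

The reader should compare \eqref{algebraic} with the bound $O(n^{-d-1})$ for $f\in C^{d+2}$ in \cite{FH}. There one must choose $d$ according to the smoothness of $f$, and pay for it in the Lebesgue constant. The weights \eqref{mixed} do not depend on $s$ or $\kappa$.

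\section{No other weights are much better}\label{secLower}

There are two obstacles to a small Lebesgue constant. The first one is present for any $d$. It is known that the Lebesgue constants of barycentric interpolation are at least of order $\log n$ (see \cite{SV}), and for equally spaced nodes a short argument gives the constant $2/\pi$. The second obstacle lies between the first two nodes. The absence of poles and exactness for degree $d$ mean that the weights come from a positive polynomial of degree at most $n-d$. Such a polynomial is a combination of squares, and a Christoffel function limits its size near the endpoint.

\begin{thm}\label{thmLower}
There are absolute constants $c,C>0$ such that, for $n\ge2$ and $1\le d\le n$, all nonzero real weights which are exact for degree $d$ satisfy
\[
\Lambda(w)\ge\max\left\{\frac2\pi\log n-C,\ c\,E_{n,d}\right\}.
\]
\end{thm}

Theorems \ref{thmUpper} and \ref{thmLower} prove \eqref{answer}. Stirling's formula shows that
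\[
E_{n,d}\asymp\frac{e^{d^2/(2n)}}{(1+d/\sqrt n)\log(2+d^2/n)}\qquad\text{for }d\le n^{3/4},
\]
and $E_{n,n}\asymp2^n/(n\log n)$, in agreement with \cite{Schonhage}. Since $\Lambda_{n,d}$ is nondecreasing in $d$, we obtain the following description, in which $n\to\infty$.

\begin{cor}
\begin{enumerate}
\item If $d=O(\sqrt n)$ then $\Lambda_{n,d}=\frac2\pi\log n+O(1)$.
\item For fixed $\varepsilon>0$, the quotient $\Lambda_{n,d}/\log n$ tends to $2/\pi$ if $d\le(1-\varepsilon)\sqrt{2n\log\log n}$, and to infinity if $d\ge(1+\varepsilon)\sqrt{2n\log\log n}$.
\item If $d/n\to a\in(0,1)$ then $\Lambda_{n,d}^{1/n}\to\sqrt{(1+a)^{1+a}(1-a)^{1-a}}$.
\end{enumerate}
\end{cor}

Finally, consider $d=\lfloor n^\tau\rfloor$ with $1/2<\tau<1$. The Krawtchouk weights have Lebesgue constant $\exp(O(n^{2\tau-1}))$, and Lebesgue's lemma shows that their error is $O(\exp(-cn^\tau))$ for the functions in \eqref{analytic}, with $c$ depending on $\kappa$. According to \cite{PTK}, every method with this rate, linear or not, has a condition number of at least $\exp(c'n^{2\tau-1})$. Therefore, the exponent $2\tau-1$ cannot be improved by leaving the class of barycentric formulae.

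\section{Conclusions and future work}\label{secEnd}

The factor $2^d$ is a property of the Floater--Hormann weights, and not of the barycentric formula. At equally spaced nodes, the true cost of exactness for degree $d$ is given by \eqref{answer}, and it is negligible until $d$ is about $\sqrt{2n\log\log n}$. Our results concern exact arithmetic and real weights, and we made no attempt to compute the constants in them. The rounding errors in the evaluation of \eqref{weights} and \eqref{mixed}, the practical performance of these weights for moderate $n$ and the extension to other nodes remain to be studied.

\appendix

\section{Proofs}

\subsection{Notation and conventions}

We use the variable $x=n(t+1)/2$, so that the nodes are $0,1,\dots,n$, and we denote the quotient in \eqref{leb} by $\lambda(x)$. The constants implied by $\lesssim$, $\asymp$ and $O$ are absolute, unless we say otherwise. Once the absence of poles has been proved, finitely many values of $n$ can be absorbed in the constants. Therefore, we assume in all estimates that $n$ is large. We write
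\[
S(x):=\frac{\sin\pi x}{\pi x},\qquad R(x):=\sqrt{x(n-x)},\qquad u(x):=\min\{x,n-x\}
\]
and
\[
\rho_\nu(x):=\frac{2^{-\nu}\,\nu!}{\Gamma(x+1)\Gamma(\nu-x+1)}.
\]
The function $\rho_\nu$ is positive in $(-1,\nu+1)$ and vanishes at the integers outside this interval. For large $\nu$ we have $\rho_\nu(x)\asymp2^{-\nu}\nu^x$ in $[0,4]$, and
\begin{equation}\label{rho}
\rho_{\nu-1}(x)=\frac{2(\nu-x)}{\nu}\rho_\nu(x),\qquad\rho_{\nu-1}(x-1)=\frac{2x}{\nu}\rho_\nu(x).
\end{equation}

We need the following classical properties, valid for $0\le k,l\le\nu$ and real $x$ (see section 9.11 of \cite{KLS}):
\begin{gather}
\sum_{j=0}^\nu\rho_\nu(j)K_k^\nu(j)K_l^\nu(j)=\begin{cases}\binom\nu k&\text{if }k=l,\\0&\text{otherwise,}\end{cases}
\qquad K_k^\nu(\nu-x)=(-1)^kK_k^\nu(x),\label{orth}\\
(\nu-x)K_k^\nu(x+1)+xK_k^\nu(x-1)=(\nu-2k)K_k^\nu(x),\label{diffeq}\\
\binom\nu k^{-1}K_k^\nu(x)=\sum_{i=0}^k(-2)^i\binom xi\binom ki\binom\nu i^{-1}.\label{hyper}
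\end{gather}
We define
\[
F_k^\nu(x):=\binom\nu k^{-1}\rho_\nu(x)K_k^\nu(x)^2\qquad\text{and}\qquad\Phi_k^\nu(x):=F_k^{\nu-1}(x)+F_k^{\nu-1}(x-1).
\]

Given $n$ and $m=\lfloor(n-d)/2\rfloor$, we use the abbreviations
\[
N:=n-1,\qquad\delta:=N-2m,\qquad L:=\delta+\sqrt n,\qquad\alpha:=\frac{L^2}n\ge1,\qquad\beta:=2^{-N}\binom Nm,
\]
and $F:=F_m^N$, $\Phi:=\Phi_m^n$. Thus, $w_j^{(m)}=2^N\binom Nm(-1)^j\Phi(j)$ and $\Phi(0)=\beta$. Note that $\delta\in\{d-1,d\}$ and $\binom nm\asymp\binom Nm$. By Stirling's formula, $\beta\lesssim n^{-1/2}e^{-c\delta^2/n}$ for some $c>0$, and $\beta\asymp n^{-1/2}$ when $\alpha$ is bounded. It follows that
\begin{equation}\label{Esize}
E_{n,d}\asymp\frac1{\beta L\log(1+\alpha)}\gtrsim\alpha,
\end{equation}
that $E_{n,d}$ is bounded when $\alpha$ is bounded, and that $\beta L\to0$ as $\alpha\to\infty$.

\subsection{An overview of the proofs}

The first lemma translates our problem into a question about polynomials. It is a version of the usual correspondence between weights and denominators.

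\begin{lem}\label{lemDict}
Given nonzero real weights $w$, let $q$ be the polynomial of degree at most $n$ with $w_j=(-1)^j\rho_n(j)q(j)$, and let $\Psi=\rho_nq$. Then
\begin{equation}\label{sinc}
\Psi(x)=\frac{\sin\pi x}\pi\sum_{j=0}^n\frac{w_j}{x-j}=\sum_{j=0}^n\Psi(j)S(x-j)
\end{equation}
and, in $[0,n]$,
\begin{equation}\label{lambda}
\lambda(x)=\frac1{|\Psi(x)|}\sum_{j=0}^n|\Psi(j)S(x-j)|.
\end{equation}
The denominator of \eqref{bary} has the same zeros as $q$, and $w$ is exact for degree $d$ if and only if $\deg q\le n-d$.
\end{lem}

For the Krawtchouk weights, $q$ is a sum of squares with positive coefficients:

\begin{lem}\label{lemSquares}
For $0\le k\le\nu-1$,
\begin{equation}\label{squares}
\Phi_k^\nu(x)=\frac{2\rho_\nu(x)}{\nu\binom{\nu-1}k}\sum_{i=0}^k(\nu-2i)K_i^\nu(x)^2.
\end{equation}
\end{lem}

Writing a barycentric denominator as a sum of terms with one sign is the idea behind the absence of poles in \cite{Berrut} and \cite{FH}. Mascarenhas \cite{M14} uses such sums to express the barycentric formula as a convex combination, and we use this device in the proof of Theorem \ref{thmSmooth}. Bogdanov, Mande, Thaler and Williamson \cite{BMTW} used parity times a square to build a function orthogonal to the polynomials of low degree on the Boolean cube. Their square is that of a sum of Krawtchouk polynomials, and its size at the endpoint is also governed by a binomial tail. The identity \eqref{squares} is elementary and may be known.

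The next two lemmas are auxiliary estimates.

\begin{lem}\label{lemBinom}
For $0\le p\le4$ we have $\ \sum_{k=0}^m\binom nk(n-2k)^p\lesssim2^n\beta\,nL^{p-1}$.
\end{lem}

\begin{lem}\label{lemPower}
Consider $\nu\ge2$, $0\le k<\nu/2$, $\tau=1-2k/\nu$ and $r=\binom\nu k^{-1}K_k^\nu$. Then $0<r(x)\le\tau^x$ in $[-1,0]$ and $r(x)\ge\tau^x$ in $[0,1]$. If $\nu\tau^2\ge1$ then $0\le r(x)\le\tau^x$ in $[1,2]$.
\end{lem}

The upper bound rests on three facts about $\Phi$. It has little mass near the endpoints, it follows the arcsine law when we are more than a multiple of $\alpha$ nodes away from them, and it is not too small in the remaining region.

\begin{lem}\label{lemMass}
We have $\Phi(n-x)=\Phi(x)$, $\sum_{j=0}^n\Phi(j)=2$ and, for $y\ge0$,
\begin{equation}\label{mass}
\sum_{0\le j\le y}\Phi(j)+\sum_{j=0}^n\frac{\Phi(j)}{1+|y-j|}\lesssim\frac{1+y}L.
\end{equation}
\end{lem}

\begin{lem}\label{lemBulk}
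There is an absolute constant $A\ge1$ such that, if $u(x)\ge A\alpha$, then
\[
\frac\pi2R(x)\Phi(x)=1+O\big((\alpha/u(x))^{1/4}\big)\qquad\text{and}\qquad\frac12\le\frac\pi2R(x)\Phi(x)\le\frac32.
\]
\end{lem}

\begin{lem}\label{lemEdge}
We have $\Phi(x)\gtrsim\beta\alpha^x$ for $0\le x\le1$, and $\Phi(x)\gtrsim\beta\alpha x$ for $1\le x\le\min\{2A\alpha,n/2\}$.
\end{lem}

\subsection{Proof of Theorem \ref{thmUpper}}

By Lemma \ref{lemSquares}, $\Phi=\rho_nq$ for a polynomial $q$ of degree $2m\le n-d$ which is positive in the whole real line. Lemma \ref{lemDict} then gives all the claims except for the bound on $\Lambda$. By symmetry, it suffices to estimate \eqref{lambda}, with $\Psi=\Phi$, for $0\le x\le n/2$. We consider three ranges.

If $0\le x\le1$ then $|S(x-j)|\le2x/j$ for $j\ge1$. By \eqref{mass} with $y=0$, the sum in \eqref{lambda} is $O(\beta+x/L)$, and Lemma \ref{lemEdge} and \eqref{Esize} yield
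\[
\lambda(x)\lesssim1+\frac{x\alpha^{-x}}{\beta L}\lesssim1+\frac1{\beta L\log(1+\alpha)}\lesssim E_{n,d}.
\]

If $1\le x\le2A\alpha$ then \eqref{mass} shows that the sum in \eqref{lambda} is $O(x/L)$, and Lemma \ref{lemEdge} yields $\lambda(x)\lesssim1/(\beta L\alpha)\lesssim E_{n,d}$.

Finally, assume that $2A\alpha\le x\le n/2$. For the nodes with $|j-x|\le x/2$ we have $u(j)\ge x/2\ge A\alpha$, and Lemma \ref{lemBulk} gives
\[
\frac{\Phi(j)}{\Phi(x)}=1+O\left(\frac{|j-x|}x\right)+O\big((\alpha/x)^{1/4}\big).
\]
The sum of $|S(x-j)|$ over these nodes is at most $\frac2\pi\log x+O(1)$, and $(\alpha/x)^{1/4}\log x\le\log\alpha+O(1)$. Thus, their contribution to $\lambda(x)$ is at most $\frac2\pi\log x+O(1+\log\alpha)$. For the other nodes, $|S(x-j)|\lesssim1/(x+j)$. Using the symmetry of $\Phi$, \eqref{mass} for $j<A\alpha$ and Lemma \ref{lemBulk} for $j\ge A\alpha$, we get
\[
\sum_{j=0}^n\frac{\Phi(j)}{x+j}\le2\sum_{0\le j\le n/2}\frac{\Phi(j)}{x+j}\lesssim\frac\alpha{Lx}+\sum_{j\ge1}\frac1{\sqrt{jn}\,(x+j)}\lesssim\frac1{\sqrt{xn}}\lesssim\Phi(x),
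\]
because $\alpha/L=\sqrt{\alpha/n}$ and $\alpha\le x$. Therefore, $\lambda(x)\le\frac2\pi\log n+O(1+\log\alpha)$, and \eqref{Esize} completes the proof. \qed

\subsection{Proof of Theorem \ref{thmSmooth}}

Up to a common factor, $W_j=(-1)^j\Psi(j)$ for
\[
\Psi:=\sum_m\eta\big((N-2m)/\sqrt n\big)\,\Phi_m^n.
\]
This sum is not empty for $n\ge9$, and its terms have $\sqrt n<\delta<2\sqrt n$ and $\alpha<9$. By Lemma \ref{lemSquares}, $\Psi/\rho_n$ is a positive polynomial of degree less than $n-1-\sqrt n$, which proves the claims about poles and exactness. Since all the $\Phi_m^n$ are positive in $[0,n]$, equation \eqref{lambda} shows that the Lebesgue function of $W$ is a convex combination of those of the $w^{(m)}$, with coefficients depending on $x$. Thus, Theorem \ref{thmUpper} gives the bound on $\Lambda(W)$. The bound \eqref{analytic} follows from Lebesgue's lemma, because there is a polynomial of degree $d$ within $2M\kappa^{-d}/(\kappa-1)$ of $f$ (Theorem 8.2 in \cite{ATAP}).

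Let us now prove \eqref{algebraic}. In the rest of this proof the constants may depend on $s$ and $\eta$, and $n$ is large in terms of them. We define $(Zg)(x):=g(x-1)$ and, for a function $\theta$ supported in $[\sqrt n/2,3\sqrt n]$,
\[
F[\theta,\nu]:=\sum_k\theta(\nu-2k)F_k^\nu.
\]
Then $\Psi=(1+Z)F[\theta_1,n-1]$ for $\theta_1(v)=\eta(v/\sqrt n)$. Taking the difference of the sums in \eqref{squares} for $k$ and $k-1$, we obtain
\[
2(\nu-2k)F_k^\nu=(\nu-k)\Phi_k^\nu-k\,\Phi_{k-1}^\nu.
\]
Since $\Phi_k^\nu=(1+Z)F_k^{\nu-1}$, collecting the coefficients of $\Phi_k^\nu$ leads to $F[\theta,\nu]=(1+Z)F[\tilde\theta,\nu-1]$, where
\[
\tilde\theta(v):=\frac{\theta(v+1)+\theta(v-1)}4+\frac\nu4\left(\frac{\theta(v+1)}{v+1}-\frac{\theta(v-1)}{v-1}\right).
\]
If $\theta^{(i)}=O(n^{-i/2})$ for each $i\ge0$, then the derivative of order $i+1$ of $\theta(v)/v$ is $O(n^{-1-i/2})$. As $\nu\le n$, the function $\tilde\theta$ satisfies the same estimates as $\theta$, with larger constants, and its support extends at most one unit further on each side. After $s-1$ such steps we arrive at
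\begin{equation}\label{factor}
\Psi=(1+Z)^sV,\qquad V=F[\theta_s,n-s],
\end{equation}
where $\theta_s$ is $O(1)$ and is supported in $[\sqrt n/2,3\sqrt n]$. Note that $V$ vanishes at the integers outside $[0,n-s]$.

Let $\omega(x):=((x+1)(n-x+1))^{-1/2}$. When $\alpha$ is bounded, Lemmas \ref{lemMass}--\ref{lemEdge} show that $\Phi(j)\lesssim\omega(j)$ at the nodes and $\Phi(x)\gtrsim\omega(x)$ in $[0,n]$. We apply the second bound to the terms of $\Psi$, and the first one, with $n-s+1$ in place of $n$, to $F_k^{n-s}(i)\le\Phi_k^{n-s+1}(i)$. This yields
\begin{equation}\label{VPsi}
\Psi(x)\gtrsim\sqrt n\,\omega(x)\quad\text{for }0\le x\le n,\qquad|V(i)|\lesssim\sqrt n\,\omega(i)\quad\text{for }i=0,\dots,n-s.
\end{equation}

Let $G(x):=f(-1+2x/n)$, and consider $x\in[0,n]$ which is not a node. By \eqref{sinc} and \eqref{factor}, and with brackets denoting divided differences, the error at $x$ is
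\[
\frac{\sin\pi x}{\pi\Psi(x)}\sum_{j=0}^n(-1)^j\Psi(j)\,G[j,x]=\frac{s!\,\sin\pi x}{\pi\Psi(x)}\sum_{i=0}^{n-s}(-1)^{i+s}V(i)\,G[i,\dots,i+s,x].
\]
Let $e\in\{i,i+s\}$ be the point farther from $x$, so that $|x-e|\ge(1+|x-i|)/3$. The last divided difference is the difference of two divided differences of order $s$, divided by $x-e$. Therefore, it is $O\big(n^{-s}\|f^{(s)}\|_\infty/(1+|x-i|)\big)$. Separating the nodes with $|i-x|\le u(x)/2$ from the others, as in the previous proof, we see that
\[
\sum_{i=0}^n\frac{\omega(i)}{1+|x-i|}\lesssim\omega(x)\log n,
\]
and \eqref{algebraic} follows from \eqref{VPsi}. \qed

\subsection{Proof of Theorem \ref{thmLower}}

We may assume that $\Lambda=\Lambda(w)$ is finite. Then the polynomial $q$ in Lemma \ref{lemDict} has no zeros in $[0,n]$, and we may assume that it is positive there. Its degree is at most $n-d\le2m+1$.

We begin with the logarithmic bound. Let $y_i=i+1/2$, for $0\le i<n$. Equations \eqref{sinc} and \eqref{lambda} show that
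\[
\sum_j\Psi(j)|S(y_i-j)|\le\Lambda\sum_j\Psi(j)S(y_i-j).
\]
Multiplying by $u(y_i)$ and summing over $i$, we get $\sum_j\Psi(j)a_j\le\Lambda\sum_j\Psi(j)b_j$ for
\[
a_j:=\sum_iu(y_i)|S(y_i-j)|\qquad\text{and}\qquad b_j:=\sum_iu(y_i)S(y_i-j).
\]
Since $\Psi(j)>0$, it suffices to show that, for $U=u(j)$,
\begin{equation}\label{ab}
b_j\le U+2\qquad\text{and}\qquad\pi a_j\ge(U+2)(2\log n-C).
\end{equation}
The sum of $S$ over all the half integers is $1$, and its tails are alternating series. Thus, $U\sum_iS(y_i-j)\le U+2/\pi$. The remainder of $b_j$ is $1/\pi$ times an alternating sum of the slopes $(u(y_i)-U)/(y_i-j)$. These slopes are monotone, because $u$ is concave, and lie in $[-1,1]$. Therefore, the remainder is at most $3/\pi$, and the first inequality holds.

For the second one, we write $1/|y_i-j|$ as the sum of $1/n$ and a positive term. The first part contributes $\frac1n\sum_iu(y_i)\ge n/4$ to $\pi a_j$. In the second part we keep only the points $y_i=j\pm v$, for $v=\frac12,\frac32,\dots,U-\frac12$, at which $u\ge U-v$. With $0\log0=0$, this gives
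\[
\pi a_j\ge\frac n4+2\sum_v(U-v)\left(\frac1v-\frac1n\right)\ge\frac n4+2U\log U-3U.
\]
For a large absolute constant $C$ we have $2U\log(n/U)-(C-3)U\le n/8$ and $4\log n-2C\le n/8$, and \eqref{ab} follows.

Let us now prove that $\Lambda\gtrsim E_{n,d}$. As $\Lambda\ge1$, we may assume that $\alpha$ exceeds a large absolute constant. The Markov--Luk\'acs theorem (Theorem 1.21.1 in \cite{Szego}) states that a polynomial which is nonnegative in $[0,n]$ has the form $xP^2+(n-x)Q^2$ if its degree is odd, and $P^2+x(n-x)Q^2$ if its degree is even, with no term of higher degree than the polynomial. Multiplying the second form by $1=x/n+(n-x)/n$, we obtain in both cases
\[
q(x)=x\,\sigma_1(x)+(n-x)\,\sigma_2(x),
\]
where $\sigma_1$ and $\sigma_2$ are sums of squares of polynomials of degree at most $m$. We define
\[
\sigma(y):=\sigma_1(y-1)+n\,\sigma_2(y-1)\qquad\text{and}\qquad\mu:=\sum_{j=0}^n\frac{\Psi(j)}{j+1}.
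\]
For $1\le j<n$ we have $\rho_n(j)/(j+1)=\rho_n(j+1)/(n-j)$ and $q(j)/(n-j)\ge\sigma(j+1)/n$. Therefore,
\begin{equation}\label{partial}
\sum_{i=2}^n\rho_n(i)\sigma(i)\le n\mu.
\end{equation}
Expanding each polynomial whose square appears in $\sigma$ in the $K_k^n$, and using \eqref{orth} and the Cauchy--Schwarz inequality, we get
\begin{equation}\label{chris}
\sigma(y)\le\mathcal K(y)\sum_{i=0}^n\rho_n(i)\sigma(i),\qquad\text{where}\qquad\mathcal K(y):=\sum_{k=0}^m\binom nk^{-1}K_k^n(y)^2.
\end{equation}
Since $\alpha\ge4$, we have $n-2k\ge\sqrt n$ for $k\le m$. Lemmas \ref{lemBinom} and \ref{lemPower} and the identity $K_k^n(0)=\binom nk$ yield
\[
\mathcal K(y)\lesssim2^n\beta\,(L/n)^{2y-1}\qquad\text{for }y=0\text{ and for }1\le y\le2.
\]
In particular, $\rho_n(0)\mathcal K(0)+\rho_n(1)\mathcal K(1)\lesssim\beta L$, and the left hand side is at most $1/2$ because $\alpha$ is large. By \eqref{chris}, the terms $i=0$ and $i=1$ account for at most half of the sum in \eqref{chris}, and \eqref{partial} shows that this sum is at most $2n\mu$. For $0<x\le1/2$ we have $q(x)\le\sigma(1+x)$, and we conclude that
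\[
\Psi(x)\le2n\mu\,\rho_n(x)\,\mathcal K(1+x)\lesssim\mu\,\beta L\,\alpha^x.
\]
On the other hand, $|S(x-j)|\ge2x/(\pi(j+1))$ for these $x$, and the sum in \eqref{lambda} is at least $2x\mu/\pi$. Thus, $\lambda(x)\gtrsim x\alpha^{-x}/(\beta L)$. Taking $x=1/\log\alpha$ and using \eqref{Esize}, we obtain $\Lambda\gtrsim E_{n,d}$. \qed

\subsection{Proofs of the lemmas}

\noindent{\bf Proof of Lemma \ref{lemDict}.}
Let $\ell(x)=\prod_{j=0}^n(x-j)$ and $c_n=(-1)^n2^{-n}n!$. The reflection formula for $\Gamma$ gives $\rho_n(x)=c_n\sin(\pi x)/(\pi\ell(x))$, and $c_n/\ell'(j)=(-1)^j\rho_n(j)$. By partial fractions,
\[
\sum_{j=0}^n\frac{w_j}{x-j}=c_n\frac{q(x)}{\ell(x)}.
\]
This proves \eqref{sinc}, \eqref{lambda} and the claim about zeros, because $S(x-j)=(-1)^j\sin(\pi x)/(\pi(x-j))$. A polynomial $p$ is reproduced if and only if $\sum_jw_j\,p[j,x]$ vanishes identically. Taking $p=x,x^2,\dots,x^d$, we see that exactness for degree $d$ is equivalent to $\sum_jw_jj^i=0$ for $0\le i<d$. This means that $q/\ell$ is $O(x^{-d-1})$ at infinity, that is, $\deg q\le n-d$. \qed

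\medskip\noindent{\bf Proof of Lemma \ref{lemSquares}.}
Write $K_i=K_i^\nu(x)$, $P_i=K_i^{\nu-1}(x)$ and $Q_i=K_i^{\nu-1}(x-1)$, with $P_{-1}=Q_{-1}=0$. The generating function \eqref{gen} and its derivative with respect to $z$ give
\begin{equation}\label{PQ}
K_i=P_i+P_{i-1}=Q_i-Q_{i-1}\qquad\text{and}\qquad(\nu-x)P_{i-1}-xQ_{i-1}=iK_i.
\end{equation}
It follows that $(\nu-x)P_i+xQ_i=(\nu-i)K_i$. Therefore, $H_i:=(\nu-x)P_i^2+xQ_i^2$ satisfies
\[
H_i-H_{i-1}=K_i\big((\nu-x)(P_i-P_{i-1})+x(Q_i+Q_{i-1})\big)=(\nu-2i)K_i^2.
\]
Summing over $i$ and using \eqref{rho} we obtain \eqref{squares}. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lemBinom}.}
We have $\binom n{k-1}/\binom nk\le\exp(-(n-2k+1)/(2n))$ for $1\le k\le m$, and so
\[
\binom n{m-i}\le\binom nm e^{-i(\delta+i)/(2n)}.
\]
Moreover, $n-2(m-i)\le L(1+2i/\sqrt n)$ and $e^{-z^2/2}(1+2z)^4\lesssim e^{-z/2}$ for $z\ge0$. Thus, the sum in the lemma is at most a constant times
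\[
\binom nmL^p\sum_{i\ge0}e^{-iL/(2n)}\lesssim2^n\beta\,nL^{p-1},
\]
because $L\le2n$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lemPower}.}
By \eqref{hyper} and the binomial series,
\[
r(x)=\sum_{i\ge0}(-2)^i\binom xi\gamma_i\qquad\text{and}\qquad\tau^x=\sum_{i\ge0}(-2)^i\binom xi(k/\nu)^i,
\]
where $\gamma_i=\binom ki/\binom\nu i$ for $i\le k$ and $\gamma_i=0$ for $i>k$. We have $0\le\gamma_i\le(k/\nu)^i$, with equality on the right for $i=0$ and $i=1$. For $i\ge2$, the number $(-1)^i\binom xi$ is nonpositive in $[0,1]$ and nonnegative in $[-1,0]$ and in $[1,2]$. This proves the comparisons with $\tau^x$. In $[-1,0]$ all the terms are nonnegative, and $r\ge1$. Finally, for $y\in[0,1]$, equation \eqref{diffeq} gives
\[
(\nu-y)r(y+1)=\nu\tau\,r(y)-y\,r(y-1)\ge\tau^{y-1}(\nu\tau^2-1),
\]
which is nonnegative when $\nu\tau^2\ge1$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lemMass}.}
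The first two claims follow from \eqref{orth}. By \eqref{PQ} and \eqref{rho},
\[
K_m^N(j)=\sum_{k=0}^mK_k^n(j+1)\qquad\text{and}\qquad\frac{\rho_N(j)}{j+1}=\frac2n\rho_n(j+1).
\]
Adding the nonnegative term for $j=-1$, and using \eqref{orth} and Lemma \ref{lemBinom}, we get
\[
\sum_{j=0}^n\frac{\Phi(j)}{j+1}\le2\sum_{j=0}^N\frac{F(j)}{j+1}\le\frac4{n\binom Nm}\sum_{k=0}^m\binom nk\lesssim\frac1L.
\]
This implies \eqref{mass}, because $1+j\le(1+y)(1+|y-j|)$. \qed

\medskip
The last two proofs use a Tur\'an type form whose increments telescope. This technique is standard for three term recurrences (see, for instance, \cite{DF}), and we apply it in the variable $x$. Let $\varphi:=\big(\rho_N/\binom Nm\big)^{1/2}K_m^N$ in $[-1,n]$, so that $F=\varphi^2$. Equation \eqref{diffeq} becomes
\begin{equation}\label{rec}
R(x+1)\varphi(x+1)+R(x)\varphi(x-1)=\delta\,\varphi(x)\qquad\text{for }0\le x\le n-1.
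\end{equation}
For $0\le x\le n$ we define
\[
T(x):=R(x)^2\Phi(x)-\delta R(x)\varphi(x)\varphi(x-1),
\]
and we note that
\begin{equation}\label{Tsize}
|T(x)-R(x)^2\Phi(x)|\le\delta R(x)\Phi(x)/2.
\end{equation}
Equation \eqref{rec} shows that both $T(x)-R(x)^2F(x)$ and $T(x+1)-R(x+1)^2F(x)$ are equal to $-R(x)R(x+1)\varphi(x-1)\varphi(x+1)$. Therefore,
\begin{equation}\label{Tstep}
T(x+1)-T(x)=(n-2x-1)F(x)\qquad\text{for }0\le x\le n-1.
\end{equation}

\medskip\noindent{\bf Proof of Lemma \ref{lemBulk}.}
Let $x_0=A_0\alpha$, for a large absolute constant $A_0$, and let $I=[x_0,n-x_0]$. We will take $A$ much larger than $A_0$. The lemma is void unless $n\ge2A\alpha$, so we may assume that $x_0/n$ is small.

For $x\in I$, write $u=u(x)$ and $\varepsilon=(\alpha/u)^{1/2}\le A_0^{-1/2}$. Since $nu/2\le R(x)^2\le nu$, we have $\delta/R(x)\lesssim\varepsilon$, and also $1/u\le\varepsilon^2$. Equations \eqref{Tsize} and \eqref{Tstep} give
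\[
T(x)=R(x)^2\Phi(x)(1+O(\varepsilon))\qquad\text{and}\qquad T(x\pm1)=T(x)(1+O(1/u)).
\]
In particular, these three values of $T$ are positive. Using \eqref{Tstep} twice,
\[
T(x+1)-T(x-1)=(n-2x)\Phi(x)+F(x-1)-F(x)=T(x)\left(\frac{n-2x}{R(x)^2}+O(\varepsilon/u)\right).
\]
It follows that
\[
\log\frac{T(x+1)}{T(x-1)}=\frac{n-2x}{R(x)^2}+O(\varepsilon/u),\qquad\text{whereas}\qquad\log\frac{R(x+1)}{R(x-1)}=\frac{n-2x}{R(x)^2}+O(u^{-2}).
\]
Thus, the function $Y:=T/R$ satisfies
\[
\log\frac{Y(x+1)}{Y(x-1)}=O(\alpha^{1/2}u^{-3/2})\qquad\text{and}\qquad\log\frac{Y(x+1)}{Y(x)}=O(1/u).
\]
Let $X$ be the intersection of $I$ with a translate of $\mathbb Z$, and let $Y_*$ be the value of $Y$ at a point of $X$ closest to $n/2$. We can go from any $x\in X$ to this point by steps of length two, followed by at most one step of length one. Summing the errors, we obtain
\begin{equation}\label{shape}
R(x)\Phi(x)=Y_*\big(1+O((\alpha/u(x))^{1/2})\big)\qquad\text{for }x\in X.
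\end{equation}

We find $Y_*$ by evaluating $\sum_{x\in X}\Phi(x)$ in two ways. The integral of $1/R$ over $[0,n]$ is $\pi$, and $1/R$ is monotone in each half of this interval. Hence $\sum_X1/R=\pi+O((\alpha/n)^{1/2})$. Moreover, $\sum_X(\alpha/u)^{1/2}/R\lesssim(\alpha/n)^{1/2}\log(n/\alpha)$, and \eqref{shape} yields
\begin{equation}\label{firstWay}
\sum_{x\in X}\Phi(x)=Y_*\big(\pi+O((\alpha/n)^{1/4})\big).
\end{equation}
On the other hand, the sum of $S$ over any translate of $\mathbb Z$ is $1$. On each side of the origin its terms alternate in sign and decrease in size, so that a sum of consecutive terms which starts at $y$ and moves away from the origin is at most $|S(y)|\le2/(1+|y|)$ in absolute value. Therefore, for every node $j$,
\[
\sum_{x\in X}S(x-j)=\mathbf 1_I(j)+O\left(\frac1{1+|j-x_0|}+\frac1{1+|n-j-x_0|}\right).
\]
Multiplying by $\Phi(j)$, summing over $j$ and using \eqref{sinc} and Lemma \ref{lemMass}, we get
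\[
\sum_{x\in X}\Phi(x)=2+O(\alpha/L)=2+O((\alpha/n)^{1/2}).
\]
Comparing with \eqref{firstWay}, we see that $Y_*=\frac2\pi+O((\alpha/n)^{1/4})$ if $A$ is large, uniformly in $X$. The first claim now follows from \eqref{shape}, and the second one follows by increasing $A$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{lemEdge}.}
Assume first that $\delta^2\ge16N$, and let $\tau=\delta/N$ and $r=\binom Nm^{-1}K_m^N$. In this case $N\tau^2\asymp\alpha$. Lemma \ref{lemPower} gives
\begin{equation}\label{start}
r(y)\ge\tau^y\ge\tau\,r(y-1)>0\qquad\text{for }0\le y\le1.
\end{equation}
If $0\le x\le3$ and $r(x)\ge\frac\tau2r(x-1)>0$, then \eqref{diffeq} shows that
\[
(N-x)r(x+1)\ge(\delta-6/\tau)\,r(x)\ge\delta\,r(x)/2,
\]
and so $r(x+1)\ge\frac\tau2r(x)$. By induction, $r(x)\ge\tau^x/8$ in $[0,4]$, and
\begin{equation}\label{growth}
\Phi(x)\ge F(x)=\binom Nm\rho_N(x)r(x)^2\gtrsim\beta\alpha^x\qquad\text{for }0\le x\le4.
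\end{equation}
This proves the lemma for $x\le4$.

For $4<x\le\min\{2A\alpha,n/2\}$, let $y$ be the fractional part of $x$. By \eqref{start},
\[
R(y)\varphi(y-1)=y\,\frac{r(y-1)}{r(y)}\,\varphi(y)\le\frac y\tau\,\varphi(y),
\]
and it follows that $T(y)\ge y(n-y-N)F(y)\ge0$. All the increments \eqref{Tstep} from $y$ to $x$ are nonnegative. Keeping only the one at $y+3$ and using \eqref{growth}, we get $T(x)\gtrsim n\beta\alpha^3$. Since $R(x)^2$ and $\delta^2$ are $O(\alpha n)$, equation \eqref{Tsize} yields
\[
\Phi(x)\gtrsim\frac{T(x)}{\alpha n}\gtrsim\beta\alpha^2\gtrsim\beta\alpha x.
\]

Finally, if $\delta^2<16N$ then we choose $m'<m$ with $4\sqrt N\le N-2m'\le5\sqrt N$. The corresponding parameters satisfy $\alpha\le\alpha'\le36$ and $\beta'\asymp\beta$. The terms in \eqref{squares} are nonnegative in $[0,n]$, so $\Phi\ge(\beta'/\beta)\Phi_{m'}^n$ there, and the lemma follows from the case already proved. \qed

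\end{document}
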